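\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\def\i{\mathrm{i}}
\def\e{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The exact damping threshold in the Lugiato-Lefever equation]{The exact damping threshold for the Lugiato-Lefever equation with two photon absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact amount of nonlinear damping $\kappa>0$ that removes all nonconstant stationary solutions of
$$
\i\partial_t a=-(\i-\zeta)a-da_{xx}-(1+\i\kappa)|a|^2a+\i f .
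$$
There are explicit thresholds $\kappa_+(f)$ for anomalous ($d>0$) and $\kappa_-(f)$ for normal ($d<0$) dispersion. At and above the threshold every stationary solution on the real line is constant, without any assumption of periodicity, decay or boundedness. Below it nonconstant periodic solutions exist for suitable detuning $\zeta$. The main tool is a monotonicity formula that is cubic in the power flux. The same thresholds govern global convergence of the flow on the torus if $d<0$, or if $d>0$ and $|f|$ is large.
\end{abstract}

\maketitle

\section{Introduction}

The equation of Lugiato and Lefever \cite{LL} describes the optical field in a Kerr resonator driven by a laser of strength $f$ and detuning $\zeta$. If the resonator material exhibits two photon absorption, as silicon does, the model becomes
\begin{equation}\label{eq:flow}
\i\partial_t a=-(\i-\zeta)a-da_{xx}-(1+\i\kappa)|a|^2a+\i f
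\end{equation}
with $\kappa>0$. The dispersion is called anomalous if $d>0$ and normal if $d<0$. Frequency combs correspond to nonconstant solutions of
\begin{equation}\label{eq:stat}
-da''-(\i-\zeta)a-(1+\i\kappa)|a|^2a+\i f=0
\end{equation}
on $\T=\R/2\pi\mathbb Z$, and solitons correspond to homoclinic solutions on $\R$. We ask how much absorption these patterns can withstand at a given pump strength.

\medskip

We first recall what is known. For $\kappa=0$, Mandel and Reichel \cite{MR} constructed global branches of combs bifurcating from the constant solutions. They showed that no such bifurcation occurs for $|f|<1$ and that no combs exist for large $|\zeta|$. Gasmi, Jahnke, Kirn and Reichel \cite{GJKR} proved uniqueness on $\T$ for large $|\zeta|$ or small forcing, with bounds that depend on $d$.

The closest work is that of G\"artner, Mandel and Reichel \cite{GMR} on $\kappa>0$. Their Theorem~1 gives conditions for bifurcation and an explicit number $\kappa_*(f)<1/\sqrt3$ such that the curve of constant solutions has no bifurcation points for $\kappa>\kappa_*(f)$. This does not exclude solutions away from that curve. Their Theorems~3 and~4 rule out such solutions on $\T$ if
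\begin{equation}\label{eq:old}
\kappa>6\sqrt6\,\bigl(1+2\pi^2f^2|d|^{-1}\bigr)^3f^2\qquad\text{or}\qquad \kappa\ge \tfrac1{\sqrt3}.
\end{equation}
For $|f|\geq 1$, or for small $|d|$, this amounts to $\kappa\geq1/\sqrt3$. Whether large damping removes the nonconstant solutions on $\R$ is left open in \cite{GMR}. Later, Bengel and Reichel \cite{BR} obtained instability and existence results for a model that also includes free carriers. We are not aware of any improvement of \eqref{eq:old}.

\medskip

We now state our results. Throughout, $d,f\in\R\setminus\{0\}$ and $\kappa>0$ unless stated otherwise. For $0\le\kappa<1/\sqrt3$ put
$$
\rho_*:=\frac{2\kappa+\sqrt{1+\kappa^2}}{1-3\kappa^2}=\frac1{\sqrt{1+\kappa^2}-2\kappa},\qquad
\rho_\sharp:=\frac{4\kappa}{1-3\kappa^2},
$$
and define $F_+,F_-,F_\sharp\geq0$ by
$$
F_+(\kappa)^2=\rho_*(1+\kappa\rho_*)^2,\quad
F_-(\kappa)^2=\frac{8(1+\kappa^2)}{3\sqrt3\,(1-\sqrt3\kappa)^3},\quad
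F_\sharp(\kappa)^2=\rho_\sharp(1+\kappa\rho_\sharp)^2 .
$$
These functions increase strictly to $\infty$ and satisfy $F_\sharp<F_+<F_-$, see \eqref{eq:cusp}. We set them equal to $\infty$ for $\kappa\ge1/\sqrt3$ and define
$$
\kappa_\bullet(f):=\min\{\kappa\ge0: F_\bullet(\kappa)\ge|f|\}\in\bigl[0,\tfrac1{\sqrt3}\bigr),\qquad \bullet\in\{+,-,\sharp\}.
$$
The number $\kappa_+(f)$ is the number $\kappa_*(f)$ of \cite{GMR}. The value $F_-(\kappa)$ marks the onset of bistability of the constant states, which is known from the physics of single-mode resonators \cite{YB}. From now on $\pm$ denotes the sign of $d$.

\begin{thm}\label{thm:main}
Let $f\ne0$ and $\kappa>0$.
\begin{itemize}
\item[(i)] If $\kappa\ge\kappa_\pm(f)$, then for all $\zeta\in\R$ and all $d$ with $\pm d>0$ equation \eqref{eq:stat} has exactly one solution $a\in C^2(\R;\C)$, and this solution is constant.
\item[(ii)] If $\kappa<\kappa_\pm(f)$, then there is $d_0>0$ such that for every $d$ with $0<\pm d<d_0$ a branch of nonconstant $2\pi$-periodic solutions $(\zeta,a)$ of \eqref{eq:stat} bifurcates from the curve of constant solutions.
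\end{itemize}
\end{thm}

\begin{remark}
(i) Thus $\kappa\geq\kappa_*(f)$ excludes all nonconstant solutions, and not only bifurcation points. Since homoclinic solutions are covered, this answers the question from \cite{GMR} mentioned above.

(ii) On $\R$ the size of $d$ can be scaled out. Hence, for every $d\neq0$, equation \eqref{eq:stat} has a nonconstant solution on $\R$ for some $\zeta$ if and only if $\kappa<\kappa_\pm(f)$. On $\T$ the value $\kappa_\pm(f)$ is the best threshold that is independent of $\zeta$ and $|d|$.

(iii) For $d>0$ and bounded solutions the proof also applies to $\kappa=0$. So the classical equation with anomalous dispersion has a nonconstant bounded stationary solution for some $\zeta$ if and only if $|f|>1$.
\end{remark}

Our second theorem concerns the time-dependent problem. Convergence to a constant was proved in \cite[Theorem~4]{GMR} for $\kappa\ge1/\sqrt3$ and data in $H^4(\T)$.

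\begin{thm}\label{thm:flow}
Let $f\neq0$, $\kappa>0$, $\zeta\in\R$ and assume one of the following:
\begin{itemize}
\item[(a)] $d<0$ and $\kappa\ge\kappa_-(f)$;
\item[(b)] $d>0$ and $\kappa>\kappa_\sharp(f)$;
\item[(c)] $d>0$, $\kappa\ge\kappa_+(f)$ and $|f|\ge500$.
\end{itemize}
Then every solution of \eqref{eq:flow} with $a(0)\in H^1(\T)$ converges in $H^1(\T)$ to the unique constant solution as $t\to\infty$.
\end{thm}

By Theorem~\ref{thm:main}(ii) the ranges of $\kappa$ in (a) and (c) are optimal. The number $500$ has not been optimized. For $d>0$, $|f|<500$ and $\kappa_+(f)\le\kappa\le\kappa_\sharp(f)$ the stationary solution is unique by Theorem~\ref{thm:main}, but we have not been able to prove that it attracts all solutions for every $\zeta$. Table~\ref{tab} shows the size of this remaining interval.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$f$ & $1.1$ & $1.6$ & $2$ & $4$ & $10$ & $20$\\ \hline
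$\kappa_-$ & $0$ & $0.089$ & $0.154$ & $0.305$ & $0.426$ & $0.480$\\
$\kappa_+$ & $0.045$ & $0.185$ & $0.248$ & $0.380$ & $0.474$ & $0.513$\\
$\kappa_\sharp$ & $0.195$ & $0.268$ & $0.307$ & $0.402$ & $0.480$ & $0.516$\\ \hline
\end{tabular}
\medskip
\caption{Rounded thresholds. In each column \eqref{eq:old} gives $0.577$.}\label{tab}
\end{table}

The idea behind Theorem~\ref{thm:main}(i) for $d>0$ is as follows. The identity for $\|a'\|_2^2$ used in \cite{MR,GMR} involves a quadratic form in $a'$ that is positive definite exactly where $|a|^2<\rho_*$. Elsewhere its negative part is controlled by the square of the flux $J=\Im(\bar aa')$. If $|f|\le F_+(\kappa)$, then $dJ$ is strictly decreasing wherever $|a|^2>\rho_*$. It turns out that a suitable multiple of $(J^3)'$ compensates the negative part at all amplitudes simultaneously, so that no quantitative a priori bound is needed.

\medskip

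We use the notation $\mu:=1+\i\kappa$ and
$$
G(z):=(\zeta-\i)z-\mu|z|^2z+\i f,\qquad h(\rho):=(1-3\kappa^2)\rho^2-4\kappa\rho-1,
$$
so that \eqref{eq:stat} reads $da''=G(a)$. For a function $a$ we write
$$
\rho:=|a|^2,\qquad R+\i J:=\bar a\,a_x,\qquad g:=\rho+\kappa\rho^2-f\Re a
$$
with real $R,J$. In particular $\rho_x=2R$. Finally, $\langle u,v\rangle:=\Re\int_\T u\bar v\,dx$.

\section{Proof of Theorem~\ref{thm:main}}

Note that $\kappa\ge\kappa_\pm(f)$ is equivalent to $|f|\le F_\pm(\kappa)$.

\subsection{Proof of (i) -- constant solutions}
The constant solutions are the numbers $a_0=-\i f/(\zeta-\i-\mu\rho_0)$ where $\rho_0>0$ solves
\begin{equation}\label{eq:const}
f^2=\rho_0\bigl((1+\kappa\rho_0)^2+(\zeta-\rho_0)^2\bigr),
\end{equation}
and then $\rho_0=|a_0|^2$. So there is at least one, and different ones have different moduli. For $\kappa<1/\sqrt3$ put
$$
q_c:=\frac1{1-\sqrt3\kappa},\qquad \rho_c:=\frac{2q_c}{\sqrt3},\qquad \zeta_c:=(\sqrt3+\kappa)q_c>\rho_c .
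$$
Direct substitution gives
\begin{equation}\label{eq:cusp}
F_-^2=\rho_c\bigl((1+\kappa\rho_c)^2+(\zeta_c-\rho_c)^2\bigr),\qquad h(\rho_c)=\tfrac13,\qquad 2\rho_c-\zeta_c=\tfrac1{\sqrt3}.
\end{equation}
Since $\rho_*$ is the positive zero of $h$, we have $\rho_\sharp<\rho_*<\rho_c$ and hence $F_\sharp<F_+<F_-$.

Fix a constant solution $a_0$ and define
$$
Z(z):=\frac{|z|^2z-\rho_0a_0}{z-a_0},\qquad Z_0:=\frac{\zeta-\i}{\mu}=p_0-\i q_0,\qquad S(z):=\mu\bigl(Z(z)-Z_0\bigr),
$$
with $Z(a_0):=\rho_0$ and $p_0,q_0\in\R$. Then
\begin{equation}\label{eq:S}
G(z)=-S(z)(z-a_0),\quad q_0=1+\kappa p_0=\frac{1+\kappa\zeta}{1+\kappa^2},\quad \frac{f^2}{1+\kappa^2}=\rho_0|Z_0-\rho_0|^2.
\end{equation}
The next lemma refines, for fixed $|a_0|$, the inequality $\Re Z\ge\sqrt3|\Im Z|$ that underlies the monotonicity method for the complex Ginzburg-Landau equation \cite{OY}.

\begin{lem}\label{lem:parabola}
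All values of $Z$ lie in $P:=\{p-\i q:\ p,q\in\R,\ \rho_0p\ge\frac34\rho_0^2+q^2\}$.
\end{lem}

\begin{proof}
Clearly $\rho_0\in P$. Write $z=a_0(1+u\e^{\i\psi})$ with $u>0$ and put $n:=u+2\cos\psi$. Then $|z|^2=\rho_0(1+un)$ and $Z/\rho_0=1+n(\e^{-\i\psi}+u)=1+n^2-n\e^{\i\psi}$. For $Z=p-\i q$ this gives $\rho_0p-\frac34\rho_0^2-q^2=\rho_0^2(n\cos\psi-\frac12)^2$.
\end{proof}

\begin{lem}\label{lem:sep}
Let $|f|\le F_-(\kappa)$. Then $a_0$ is the only constant solution, and there is $\Lambda\in\R$ such that $\Re S+\Lambda\Im S\ge0$ on $\C$.
\end{lem}

\begin{proof}
Consider the half-line $H:=\{p-\i q:\ q=1+\kappa p,\ p\le p_0\}$ with endpoint $Z_0$, and suppose that $p-\i q\in H\cap P$. Then $p\ge\sqrt3|q|$, so $q\geq1$ and $q\ge1+\sqrt3\kappa q$. Hence $\kappa<1/\sqrt3$ and $q_c\le q\le q_0$. By \eqref{eq:S} our assumption means $\rho_0|Z_0-\rho_0|^2\le\frac8{3\sqrt3}q_c^3$. This forces $\rho_0<2q$, since otherwise $\rho_0|Z_0-\rho_0|^2\ge\rho_0q_0^2\ge2q_c^3$. Therefore $p_0-\rho_0\ge p-\rho_0\ge q^2/\rho_0-\rho_0/4>0$ and
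$$
\rho_0|Z_0-\rho_0|^2\ge\rho_0\Bigl(\frac{q^2}{\rho_0}+\frac{\rho_0}4\Bigr)^2\ge\frac8{3\sqrt3}q^3\ge\frac8{3\sqrt3}q_c^3,
$$
where the second inequality is strict unless $\rho_0=2q/\sqrt3$. Equality must hold throughout. We have shown
\begin{equation}\label{eq:touch}
H\cap P\ne\emptyset\quad\Longrightarrow\quad \kappa<\tfrac1{\sqrt3},\quad q_0=q_c,\quad \rho_0=\rho_c,\quad Z_0\in\partial P.
\end{equation}
If $a_1\ne a_0$ were another constant solution, then $Z_0=Z(a_1)\in P$ and so $|a_0|^2=\rho_c$. Exchanging $a_0$ and $a_1$ gives $|a_1|^2=\rho_c$, which is impossible.

For $\eta\in\R$ the function
$$
L_\eta(p-\i q):=\rho_0p-\tfrac34\rho_0^2-q^2+(q-\eta)^2
$$
is affine in $(p,q)$ and nonnegative on $P$. We claim that $L_\eta(Z_0)\le0$ for some $\eta<\eta_1:=\rho_0/(2\kappa)$. If $q_0<\eta_1$ we take $\eta=q_0$, since $Z_0$ is not an interior point of $P$. If $q_0\ge\eta_1$, then $H\cap P=\emptyset$, because \eqref{eq:touch} would give $\eta_1=q_0/(\sqrt3\kappa)>q_0$. So $L_{\eta_1}$ is negative at the point of $H$ with $q=\eta_1$. As $L_{\eta_1}$ is constant on $H$, we get $L_{\eta_1}(Z_0)<0$, and any $\eta$ slightly below $\eta_1$ will do.

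Now $L_\eta(Z)-L_\eta(Z_0)$ is nonnegative for $Z\in P$. It is a real linear function of $S=\mu(Z-Z_0)$, and the coefficient of $\Re S$ is $(\rho_0-2\kappa\eta)/(1+\kappa^2)>0$. Together with Lemma~\ref{lem:parabola} this proves the claim.
\end{proof}

Since $F_+\le F_-$, it remains to show in (i) that all solutions are constant.

\subsection{Proof of (i) -- reduction to a monotone quantity}
Multiplying \eqref{eq:stat} by $\bar a$ and taking real and imaginary parts gives
\begin{equation}\label{eq:RJ}
dR'=d|a'|^2+\zeta\rho-\rho^2+f\Im a,\qquad dJ'=-g.
\end{equation}

\begin{lem}\label{lem:bounded}
If $\kappa>0$, then every solution $a\in C^2(\R;\C)$ of \eqref{eq:stat} is bounded.
\end{lem}

\begin{proof}
Put $U:=R-cdJ$ with $c:=(2+|d|^{-1})/\kappa$, and $E:=|a'|^2+|a|^4$. By \eqref{eq:RJ} we have $U'\ge E-C$ and $|U|\le C|a||a'|\le CE^{3/4}$ for some $C>0$. So there are $c_1,U_1>0$ with $U'\ge c_1|U|^{4/3}$ wherever $|U|\ge U_1$. A value $U>U_1$ would lead to blow-up at a finite point to the right, and a value $U<-U_1$ to blow-up on the left. Hence $|U|\le U_1$ and $\int_x^{x+1}E\le2U_1+C$ for all $x$. Sobolev's embedding finishes the proof.
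\end{proof}

We use the following form of LaSalle's invariance principle.

\begin{lem}\label{lem:lasalle}
Let $V\in C(\C^2;\R)$ satisfy $V(\cdot,0)=0$. Assume that $V(a,a')$ is nondecreasing for every solution $a$ of \eqref{eq:stat} on $\R$, and that it is constant only if $a$ is constant. Then all bounded solutions on $\R$ are constant.
\end{lem}

\begin{proof}
If $a$ is bounded, then so are $a''$ and $a'$, and $V(a,a')$ has a finite limit $V_\infty$ at $+\infty$. A subsequence of $a(\cdot+n)$ converges in $C^2_{loc}$ to a solution along which $V\equiv V_\infty$. This solution is constant, so $V_\infty=0$. In the same way the limit at $-\infty$ is $0$. Thus $V(a,a')\equiv0$ and $a$ is constant.
\end{proof}

\subsection{Proof of (i) -- anomalous dispersion}
By Lemmas~\ref{lem:bounded} and~\ref{lem:lasalle}, the case $d>0$ follows from the next proposition, which is the central step of the paper.

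\begin{prop}\label{prop:mono}
Let $d\neq0$, $\kappa\ge0$ and $|f|\le F_+(\kappa)$. There is $\lambda\ge0$, depending only on $\kappa$, such that
$$
V(a,a'):=-\Im\bigl(\overline{a'}\,G(a)\bigr)-\frac{\lambda d}3\,J^3
$$
satisfies the assumptions of Lemma~\ref{lem:lasalle}.
\end{prop}

\begin{proof}
Clearly $V(\cdot,0)=0$. Along a solution $\overline{a''}G(a)$ is real and
$$
\overline{a'}\,(G(a))'=(\zeta-\i-\mu\rho)|a'|^2-2\mu R(R-\i J).
$$
With \eqref{eq:RJ} we obtain
\begin{equation}\label{eq:V1}
V'=(1+\kappa\rho)|a'|^2+2\kappa R^2-2RJ+\lambda gJ^2.
\end{equation}
At zeros of $a$ this equals $|a'|^2\geq0$. Elsewhere we insert $|a'|^2=(R^2+J^2)/\rho$ and complete the square. Since $(1+\kappa\rho)(1+3\kappa\rho)-\rho^2=-h(\rho)$, the result is
\begin{equation}\label{eq:V2}
V'=\frac{1+3\kappa\rho}\rho\Bigl(R-\frac{\rho J}{1+3\kappa\rho}\Bigr)^2+\Psi J^2,\qquad \Psi:=\lambda g-\frac{h(\rho)}{\rho(1+3\kappa\rho)}.
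\end{equation}
If $\kappa\ge1/\sqrt3$, then $h(\rho)<0$ and $\lambda=0$ gives $\Psi>0$.

Now let $\kappa<1/\sqrt3$ and put $r:=|a|$, $r_*:=\sqrt{\rho_*}$. The assumption $|f|\le r_*+\kappa r_*^3$ yields
$$
g\ge g_*(r):=r^2+\kappa r^4-(r_*+\kappa r_*^3)r=r(r-r_*)\bigl(1+\kappa(r^2+rr_*+r_*^2)\bigr).
$$
Moreover $h(\rho)=(\rho/\rho_*-1)(1+\sigma\rho)$ with $\sigma:=2\kappa+\sqrt{1+\kappa^2}$. Therefore
$$
\frac{h(\rho)}{\rho(1+3\kappa\rho)}=\omega(r)g_*(r),\qquad
\omega(r):=\frac{(1+r_*/r)(\sigma+r^{-2})}{r_*^2(1+3\kappa r^2)\bigl(1+\kappa(r^2+rr_*+r_*^2)\bigr)}.
$$
The function $\omega$ is positive and strictly decreasing. With $\lambda:=\omega(r_*)$ we get
$$
\Psi\ge\bigl(\omega(r_*)-\omega(r)\bigr)g_*(r),
$$
and both factors have the sign of $r-r_*$. So $\Psi\ge0$, with strict inequality for $r\ne r_*$. This proves $V'\ge0$ in all cases.

Suppose that $V'\equiv0$ and that $J\ne0$ on some open interval. By \eqref{eq:V2} we have $\Psi=0$ and $R=\rho J/(1+3\kappa\rho)\neq0$ on this interval. But $\Psi=0$ forces $\kappa<1/\sqrt3$ and $\rho\equiv\rho_*$, so $R=\rho'/2=0$, a contradiction. Hence $J\equiv0$, and \eqref{eq:V1} gives $a'\equiv0$.
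\end{proof}

\begin{remark}
For $\kappa=0$ one finds $\lambda=4$, and the decisive estimate $\Psi\geq0$ reduces to $r^{-2}+3r^2\ge4r$.
\end{remark}

\subsection{Proof of (i) -- normal dispersion}
Let $d<0$ and $|f|\le F_-(\kappa)$. By \eqref{eq:S} the function $w:=a-a_0$ solves $|d|w''=S(a)w$. With $\Lambda$ from Lemma~\ref{lem:sep} put $V:=|d|\bigl(\Re(\bar ww')+\Lambda\Im(\bar ww')\bigr)$. Then
$$
V'=|d||a'|^2+\bigl(\Re S(a)+\Lambda\Im S(a)\bigr)|w|^2\ge|d||a'|^2,
$$
so Lemmas~\ref{lem:bounded} and~\ref{lem:lasalle} apply. This completes the proof of (i).

\subsection{Proof of (ii)}
As in \cite{MR,GMR} we use the theorem of Crandall and Rabinowitz \cite{CR}. It states the following for a smooth map $\mathcal F(s,v)$ between Banach spaces with a real parameter $s$ and $\mathcal F(\cdot,0)=0$. Suppose that the kernel of $\partial_v\mathcal F(s_0,0)$ is spanned by $v_0\neq0$, and that its range has codimension one and does not contain $\partial_s\partial_v\mathcal F(s_0,0)v_0$. Then there is a curve of zeros $(s(\epsilon),\epsilon v_0+o(\epsilon))$ with $s(0)=s_0$.

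We have $|f|>F_\pm(\kappa)\ge F_+(\kappa)$. So $\kappa<1/\sqrt3$, and the positive solution $\rho_m$ of $\rho_m(1+\kappa\rho_m)^2=f^2$ exceeds $\rho_*$. By \eqref{eq:const},
$$
\zeta(\rho_0):=\rho_0\mp\sqrt{f^2/\rho_0-(1+\kappa\rho_0)^2},\qquad 0<\rho_0<\rho_m,
$$
defines an analytic arc of constant solutions, and $\rho_0$ is our bifurcation parameter. The linearization of \eqref{eq:stat} is $v\mapsto-dv''+(\zeta-\i-2\mu\rho_0)v-\mu a_0^2\bar v$. For $\rho_0\in(\rho_*,\rho_m)$ it acts on $\C\cos(kx)$ as a real $2\times2$ matrix $A_k$ with
$$
\det A_k=(dk^2+\zeta-2\rho_0)^2-h(\rho_0)=(dk^2-\ell)(dk^2-\tilde\ell),
$$
where
$$
\ell(\rho_0):=2\rho_0-\zeta(\rho_0)\pm\sqrt{h(\rho_0)},\qquad \tilde\ell(\rho_0):=2\rho_0-\zeta(\rho_0)\mp\sqrt{h(\rho_0)}.
$$
For $d>0$ we have $\ell>0$. For $d<0$, \eqref{eq:cusp} and $|f|>F_-$ give $\rho_c\in(\rho_*,\rho_m)$ and $\ell(\rho_c)=\zeta_c-\zeta(\rho_c)<0$. The functions $\ell,\tilde\ell$ are analytic, and they are nonconstant because their derivatives are unbounded near $\rho_*$. So there is an open interval $I$, independent of $|d|$, on which $\pm\ell>0$, $\ell'\ne0$ and $\tilde\ell\ne0$.

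If $\sqrt{|d|}$ is smaller than the length of the interval $\sqrt{\pm\ell(I)}$, there are $k\in\N$ and $\rho_0\in I$ with $dk^2=\ell(\rho_0)$. We work with even $2\pi/k$-periodic functions, for which the linearization is a Fredholm operator $H^2\to L^2$ of index zero. We have $\det A_0=\ell\tilde\ell\ne0$, and $\det A_{jk}\ne0$ for $j\ge2$ since $\pm\tilde\ell<\pm\ell<|d|j^2k^2$. Finally, $\det A_k$ has a simple zero at $\rho_0$, that is, $\operatorname{tr}(\operatorname{adj}(A_k)A_k')\ne0$. Hence $A_k$ has rank one and $\operatorname{adj}A_k=\xi\xi_*^T$ with $A_k\xi=0$, $\xi_*^TA_k=0$ and $\xi_*^TA_k'\xi\ne0$. These are the required conditions with $v_0=\xi\cos(kx)$. The bifurcating solutions are nonconstant for small $\epsilon\neq0$. \qed

\section{Proof of Theorem~\ref{thm:flow}}

Since $H^1(\T)$ is an algebra, the contraction principle shows that \eqref{eq:flow} is locally well-posed in $H^1(\T)$, and $H^2$-regularity persists as long as the $H^1$-norm stays finite. The computations below are valid for $H^2$-solutions. In time-integrated form they extend to $H^1$-solutions by continuous dependence.

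In all three cases $|f|\le F_-(\kappa)$, so the constant solution $a_0$ is unique by Lemma~\ref{lem:sep}. By \eqref{eq:S} the difference $w:=a-a_0$ satisfies
\begin{equation}\label{eq:w}
w_t=\i dw_{xx}+\i S(a)w.
\end{equation}

\subsection{A convergence criterion}
The first part of the next lemma follows the usual energy argument for damped Schr\"odinger equations, cf.~\cite{Gh}.

\begin{lem}\label{lem:conv}
Every solution with $a(0)\in H^1(\T)$ is global and bounded in $H^1(\T)$. If $\int_0^\infty\!\int_\T Q(a)\,dx\,dt<\infty$ for a continuous $Q:\C\to[0,\infty)$ that vanishes only at $a_0$, then $a(t)\to a_0$ in $H^1(\T)$.
\end{lem}

\begin{proof}
From $\frac12\frac d{dt}\|a\|_2^2=-\int g\le-\|a\|_2^2+\sqrt{2\pi}|f|\|a\|_2$ we see that $\|\rho\|_1$ is bounded. The energy $\mathcal E(a):=\int(|a_x|^2-\frac1{2d}\rho^2)$ satisfies
\begin{equation}\label{eq:energy}
\frac12\frac{d\mathcal E}{dt}+\mathcal E=-\kappa\int\Bigl(\rho|a_x|^2+\frac12\rho_x^2\Bigr)+\frac1d\int\Bigl(\rho g-\frac12\rho^2\Bigr).
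\end{equation}
The Gagliardo-Nirenberg inequalities give $\int\rho^3\le C(1+\|\rho_x\|_2^{4/3})$ and $\int\rho^2\le C(1+\|a_x\|_2)$. By the first one the right-hand side of \eqref{eq:energy} is bounded above, and hence so is $\mathcal E$. By the second one $a$ is bounded in $H^1$, and therefore global.

It follows that $a_t$ is bounded in $H^{-1}$. By interpolation $a$ is uniformly continuous on $\T\times[0,\infty)$, so the integrability of $Q(a)$ implies $a(t)\to a_0$ uniformly. Since $g=0$ at $a_0$, the last term in \eqref{eq:energy} tends to $\mathcal E(a_0)$. Thus $\limsup_{t\to\infty}\mathcal E(a(t))\le\mathcal E(a_0)$, which gives $\|a_x(t)\|_2\to0$.
\end{proof}

\subsection{Proof in case (a)}
For $B\in\R$ let
$$
\mathcal L:=\int\Bigl(\frac{|d|}2|a_x|^2+\frac14(\rho-\rho_0)^2+\frac{B+\rho_0}2|w|^2\Bigr).
$$
Its $L^2$-gradient is $dw_{xx}+(Z+B)w$, where $Z=Z(a)$. We use \eqref{eq:w}, the identity $\i(S-Z-B)=-1-\kappa Z-\i(\zeta+B)$ and $\langle w_{xx},\i w\rangle=0$ to find
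$$
\frac{d\mathcal L}{dt}=-\langle dw_{xx},w+\kappa Zw\rangle-\int\Im\bigl(S(\bar Z+B)\bigr)|w|^2 .
$$
As $Zw=|a|^2a-\rho_0a_0$, the first term equals $d\int((1+\kappa\rho)|a_x|^2+2\kappa R^2)\le0$.

If $q_0\ge0$, we choose $B=\Lambda q_0-p_0$ with $\Lambda$ from Lemma~\ref{lem:sep}. Then
$$
\Im\bigl(S(\bar Z+B)\bigr)=\kappa|Z-Z_0|^2+q_0(\Re S+\Lambda\Im S)\ge\frac\kappa{1+\kappa^2}|S|^2,
$$
so that $\frac{d\mathcal L}{dt}\le-\frac{\kappa}{1+\kappa^2}\int|G(a)|^2$. If $q_0<0$, then $\zeta<0$ by \eqref{eq:S} and we choose $B=-\zeta$. From $S=Z-\zeta+\i(1+\kappa Z)$ and $\Re Z\ge0$ we get
$$
\Im\bigl(S(\bar Z+B)\bigr)=\Re\bigl((1+\kappa Z)(\bar Z-\zeta)\bigr)\ge|\zeta|.
$$
Since $\mathcal L$ is bounded along the solution, Lemma~\ref{lem:conv} applies with $Q=|G|^2$ or $Q(z)=|z-a_0|^2$, respectively.

\subsection{Proof in case (b)}
By \eqref{eq:w} we have $\frac12\frac d{dt}\|w\|_2^2=-\int\Im S(a)\,|w|^2$. For $Z=p-\i q\in P$,
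$$
\Im S=1+\kappa p-q\ge1+\frac34\kappa\rho_0+\frac{\kappa q^2}{\rho_0}-q\ge1-\frac{(1-3\kappa^2)\rho_0}{4\kappa}.
$$
So $\|w\|_2$ decays exponentially, and Lemma~\ref{lem:conv} applies, whenever
\begin{equation}\label{eq:easy}
\kappa\ge\tfrac1{\sqrt3}\qquad\text{or}\qquad\rho_0<\rho_\sharp .
\end{equation}
In case (b) we have $|f|<F_\sharp(\kappa)$, and \eqref{eq:easy} follows from \eqref{eq:const}.

\subsection{Proof in case (c) -- rescaling}
By \eqref{eq:easy} and \eqref{eq:const} we may assume $\kappa<1/\sqrt3$ and $\rho_\sharp\le\rho_0\le\rho_*$. Put
$$
s:=\sqrt{1+\kappa^2},\qquad b:=\kappa/s<\tfrac12,\qquad \gamma:=1-2b=\frac1{s\rho_*}.
$$
Then $F_+=(1-b)(1-b^2)^{1/4}(1-2b)^{-3/2}$. This is increasing in $b$ and less than $471$ at $b=0.495$. Since $F_+\ge|f|\ge500$, we conclude that
$$
b\ge0.495,\qquad \gamma\le0.01,\qquad 0.86\le\frac1s\le0.87,\qquad 1\le\frac{\rho_*}{\rho_0}\le\frac{\rho_*}{\rho_\sharp}=\frac{1+2b}{4b}\le1.006 .
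$$
From \eqref{eq:const}, $f^2\le\rho_*^3(s-\kappa)^2$ and $\rho_0^{-1}+\kappa\ge s-\kappa$ we obtain
$$
\frac1s\Bigl|\frac\zeta{\rho_0}-1\Bigr|\le(1-b)\sqrt{(\rho_*/\rho_0)^3-1}\le0.07 .
$$
Consequently
$$
\delta:=\frac{2\rho_0-\zeta}{s\rho_0}\in\bigl[\tfrac34,1\bigr],\qquad \nu:=\gamma\Bigl(\frac{\rho_*}{\rho_0}-1\Bigr)\in\bigl[0,\tfrac12\bigr].
$$
Let $k_0:=\sqrt{(2\rho_0-\zeta)/d}$, which need not be an integer, and $D:=1+k_0^{-2}\partial_x^2$. Write $\i\mu=s\e^{2\i\vartheta}$ with $\vartheta\in(\frac\pi4,\frac\pi3)$, so that $\cos2\vartheta=-b$. In the variables $\tau=s\rho_0t$ and $a=a_0(1+\e^{\i\vartheta}W)$, $W=X+\i Y$, equation \eqref{eq:flow} becomes $W_\tau=-(1+\nu)W+\bar W+\i\delta DW+N$, that is,
\begin{equation}\label{eq:XY}
X_\tau=-\nu X-\delta DY+\Re N,\qquad Y_\tau=-(2+\nu)Y+\delta DX+\Im N .
\end{equation}
Here $N=N_2+N_3$ with $N_2=\e^{3\i\vartheta}W^2+2\e^{\i\vartheta}|W|^2$ and $N_3=\e^{2\i\vartheta}|W|^2W$.

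\subsection{Proof in case (c) -- a nonlocal Lyapunov functional}
At the threshold the component $X$ is undamped, and the difficulty is to control $\int X^3$. We compare $X$ with its shift by half of the critical wavelength $2\pi/k_0$. Their mean is then controlled by a mixed term, as is customary in hypocoercivity estimates \cite{Vi}. Define
\begin{gather*}
Mv(x):=\frac12\Bigl(v\bigl(x+\tfrac\pi{2k_0}\bigr)+v\bigl(x-\tfrac\pi{2k_0}\bigr)\Bigr),\\
Tv(x):=\frac12\int_{-\pi/2}^{\pi/2}v\bigl(x+\tfrac u{k_0}\bigr)\cos u\,du .
\end{gather*}
Both operators are convolutions with even probability measures. So they are symmetric, commute with each other and with $D$, and have norm at most one on every $L^p(\T)$. Two integrations by parts give $TD=M$. We abbreviate
$$
y:=\|Y\|_2,\qquad m:=\|W\|_4^2,\qquad \alpha:=\|MX\|_2 .
$$
If $X_1,X_2$ denote the two shifts of $X$ that occur in $MX$, then
\begin{equation}\label{eq:cubic}
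\Bigl|\int X^3\Bigr|=\frac12\Bigl|\int(X_1^3+X_2^3)\Bigr|=\Bigl|\int(MX)(X_1^2-X_1X_2+X_2^2)\Bigr|\le3\alpha m .
\end{equation}
Since $\cos3\vartheta+2\cos\vartheta=\gamma\cos\vartheta$ and $2\sin\vartheta-\sin3\vartheta=(2-\gamma)\sin\vartheta$, the system \eqref{eq:XY} gives
$$
-\frac12\frac d{d\tau}\|W\|_2^2=\nu\|W\|_2^2+2y^2+bm^2-\int|W|^2\bigl(\gamma X\cos\vartheta+(2-\gamma)Y\sin\vartheta\bigr).
$$
We use \eqref{eq:cubic} and $|\int XY^2|\le my/2$. Furthermore $(2-\gamma)\sin\vartheta+\frac\gamma2\cos\vartheta\le2\sin\vartheta\le\sqrt3$ and $3\gamma\cos\vartheta=\frac32\gamma\sqrt{1+\gamma}\le\frac1{60}$. This yields
\begin{equation}\label{eq:L1}
-\frac12\frac d{d\tau}\|W\|_2^2\ge2y^2-\sqrt3\,my+0.495\,m^2-\frac{\alpha m}{60}.
\end{equation}
Next, \eqref{eq:XY} and $TD=M$ imply
$$
\frac d{d\tau}\langle MX,TY\rangle=\delta\alpha^2-\delta\|MY\|_2^2-(2+2\nu)\langle MX,TY\rangle+\Im\int N\,(MTW).
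$$
As $\|N_2\|_2\le3m$ and $\|MTW\|_2\le\alpha+y$, the contribution of $N_2$ is at most $3m(\alpha+y)$ in modulus. That of $N_3$ is at most $\|W\|_4^3\|MTW\|_4\le m^2$. Hence
\begin{equation}\label{eq:L2}
\frac d{d\tau}\langle MX,TY\rangle\ge\frac34\alpha^2-y^2-3\alpha y-3\alpha m-3my-m^2 .
\end{equation}
Now set $\mathcal L:=\frac12\|W\|_2^2-\frac1{300}\langle MX,TY\rangle\ge0$. We combine \eqref{eq:L1} and \eqref{eq:L2} and use $\frac34\alpha^2-\alpha(8m+3y)\ge-\frac13(8m+3y)^2$. The result is
\begin{align*}
-\frac{d\mathcal L}{d\tau}&\ge2y^2-\sqrt3\,my+0.495\,m^2-\frac1{300}\Bigl(4y^2+19my+\frac{67}3m^2\Bigr)\\
&\ge1.98\,y^2-1.8\,my+0.42\,m^2\ \ge\ \frac{m^2}{100}.
\end{align*}
Thus $\int_0^\infty\|W\|_4^4\,d\tau<\infty$, and Lemma~\ref{lem:conv} with $Q(z)=|z-a_0|^4$ completes the proof. \qed

\end{document}
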